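\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Ergodic powers and dissipative products]{Ergodic Cartesian powers and dissipative products of an infinite transformation with its inverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

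\begin{abstract}
We construct an infinite measure-preserving transformation $T$ for which $T\times T$ is ergodic and $T\times T^{-1}$ is totally dissipative. More generally, for each $k\ge2$, the $k$-fold products of nonzero powers of $T$ can be made ergodic, conservative but not ergodic, or dissipative in any way that respects reordering and rescaling of the exponents. For positive exponents we determine all the possibilities for products of all lengths together. We also show that the $m$-fold product of $T\times T^{-1}$ can be dissipative while the ergodic index of $T$ exceeds $2m$ by an amount linear in $m$, which is the largest possible order.
\end{abstract}

\maketitle

\section{Introduction}

When $T$ preserves a finite measure, ergodicity of $T\times T$ forces every product of nonzero powers of $T$ to be ergodic. In infinite measure these products can behave very differently from one another, and a product that is not ergodic may be either conservative or dissipative. Kakutani and Parry \cite{KP} found Markov shifts of every \textbf{ergodic index}, this being the supremum of those $k$ for which the $k$-fold product $T^{(k)}=T\times\cdots\times T$ is ergodic. Adams, Friedman and Silva \cite{AFS} showed that $T\times T^2$ need not be conservative when the ergodic index is infinite, and Bergelson asked whether $T\times T^{-1}$ can fail to be ergodic in that case. Clancy, Friedberg, Kasmalkar, Loh, P\u{a}durariu, Silva and Vasudevan \cite[Theorem 5.2]{C} obtained rank-one transformations with $T\times T$ ergodic and $T\times T^{-1}$ not ergodic, and Danilenko \cite{Da} extended this to actions of Abelian groups. In these examples $T\times T^{-1}$ is still conservative, and neither of the usual classes of examples can do better. The product $T\times T^{-1}$ is conservative for every rank-one $T$ \cite[Theorem 4.3]{C}, and it is ergodic for every Markov shift with ergodic Cartesian square \cite{Da}. As for other products, Adams and Silva \cite{AS} prescribed both ergodicity and conservativity of $T^p\times T^q$ for all ratios $0<p/q<1$, and Loh, Silva and Athiwaratkun \cite{LSA} did the same for the products $T^{(k)}$.

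Here we construct a transformation with $T\times T$ ergodic and $T\times T^{-1}$ dissipative (Corollary~\ref{C:inverse}). This is one case of a theorem that prescribes the behavior of all products at once. A \textbf{tuple} is a finite nonempty list $\alpha=(\alpha_1,\dots,\alpha_k)$ of nonzero integers, and $T^\alpha=T^{\alpha_1}\times\cdots\times T^{\alpha_k}$. Let $\cE(T)$ and $\cC(T)$ be the families of tuples $\alpha$ for which $T^\alpha$ is ergodic and conservative, respectively. Write $\beta\preceq\alpha$ if $\beta$ is a rational multiple of $(\alpha_{i_1},\dots,\alpha_{i_\ell})$ for some distinct indices $i_1,\dots,i_\ell$. A nonempty family of tuples is \textbf{hereditary} if it is closed downward under $\preceq$. Given a hereditary family $\cC$ and $\alpha\in\cC$, call a nonempty set $J$ of indices of $\alpha$ \textbf{sensitive} if $(\pm\alpha_i)_{i\in J}\notin\cC$ for some choice of signs. Our main result, Theorem~\ref{T:main}, says that hereditary families $\cE\subset\cC$ are equal to $\cE(T)$ and $\cC(T)$ for some $T$ whenever
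\begin{equation}\tag{S}\label{E:S}
\text{each $\alpha\in\cC$ has an index that lies in all of its sensitive sets.}
\end{equation}
Moreover, $T$ can be taken rank-one exactly when $(1,-1)\in\cC$. This gives a complete description of the products of any one length, with arbitrary signs (Corollary~\ref{C:length}), and of the products of all lengths with positive exponents (Corollary~\ref{C:positive}). An affirmative answer to Bergelson's question is contained in the special case where no product is dissipative (Remark~\ref{R:bergelson}).

Some condition on signs is needed, because any two sensitive sets of a tuple in $\cC(T)$ must intersect (Proposition~\ref{P:intersect}). In particular, if $(T\times T^{-1})^{(m)}$ is dissipative, then the ergodic index of $T$ is less than $4m$. We show that it can be as large as $2m+\lfloor m/400\rfloor$ (Theorem~\ref{T:gap}), so \eqref{E:S} itself is not necessary. We have not found the exact condition. The first case we cannot decide is whether $T^{(3)}$ can be ergodic when $T\times T^{-1}$ is dissipative.

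As in \cite{C} and \cite{Da}, we translate the dynamics into additive relations among the heights of subcolumns, and we obtain ergodicity from relations that fail by $1$. The sets in Lemma~\ref{L:simplex} exploit the asymmetry between sums and differences of lattice simplices, familiar from \cite{HRY}. To make products dissipative we divide the subcolumns into many classes, arrange the desired relations between different classes, and when necessary stack each class in a column of its own. Section~\ref{S:gap} also uses Ruzsa's idea of thinning a high Cartesian power at random \cite{Ru}, with the thinning done by a random linear map as in source coding \cite{KM}.

All transformations are invertible and preserve a nonatomic $\sigma$-finite measure $\mu$ on a standard space, and we also write $\mu$ for product measures. A set is \textbf{wandering} if its images under the powers of the transformation are pairwise disjoint. The transformation is \textbf{conservative} if all wandering sets are null, and (totally) \textbf{dissipative} if the images of some wandering set cover the space mod $\mu$. It is \textbf{totally ergodic} if all of its nonzero powers are ergodic. In this setting ergodicity implies conservativity. We write $[k]=\{1,\dots,k\}$.

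We will use cutting and stacking with several columns. Stage $n$ consists of finitely many columns, indexed by a set $\cT_n$. Each column is a stack of $h_n$ intervals, called \textbf{levels}, with heights $0,\dots,h_n-1$. All levels of stage $n$ are disjoint and have the same length, and their union is denoted $X_n$. Stage $1$ is the unit interval. To pass to stage $n+1$, we cut every column $t\in\cT_n$ into equal subcolumns $(t,z)$, where $z$ runs over a finite set $\Omega_n$ of at least two \textbf{digits}. We place the subcolumn $(t,z)$ in one of the new columns with its base at height $c_n(t,z)$, and fill the unused heights with new intervals, the \textbf{spacers}. The transformation $T$ on $X=\bigcup_nX_n$ translates each level to the one above it. It is \textbf{rank-one} if every stage has a single column.

A point $\xi\in X_n$ thus has a column $t_n(\xi)$, a height $j_n(\xi)$ and a digit $z_n(\xi)$, and
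\begin{equation}\label{E:height}
j_{n+1}(\xi)=j_n(\xi)+c_n\big(t_n(\xi),z_n(\xi)\big).
\end{equation}
On each level of stage $n$ the digits $z_n,z_{n+1},\dots$ are independent and uniformly distributed. In our constructions exactly one of the numbers $c_n(t,z)$ is zero, and the upper half of every new column consists of spacers. Therefore $\mu(X)=\infty$, and both $j_n(\xi)$ and $h_n-j_n(\xi)$ tend to infinity for almost every $\xi$. We discard the remaining points, after which $T$ is invertible.

\section{Preliminaries}

We first record the restrictions that hold for all transformations.

\begin{lemma}\label{L:hereditary}
If $T$ is ergodic, then every $T^\alpha$ is either conservative or dissipative, and $\cC(T)$ is hereditary and contains $\cE(T)$. If $T$ is totally ergodic, then $\cE(T)$ is hereditary as well.
\end{lemma}

\begin{proof}
Let $T_i$ act as $T$ on the $i$th coordinate of $X^k$ and fix the others. The maps $T_1,\dots,T_k$ generate an ergodic action of $\Z^k$. They commute with $T^\alpha$, so they preserve its conservative part, which is therefore null or conull.

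Invariant sets and wandering sets lift under coordinate projections. Hence both families are closed under permuting and deleting entries. A transformation is conservative if and only if any given nonzero power of it is conservative \cite[Corollary 1.1.4]{Aa}, so $\cC(T)$ is hereditary.

For the last claim it remains to show that if $T^\alpha$ is ergodic and $k\ge2$, then all nonzero powers of $T^\alpha$ are ergodic. If not, $T^\alpha$ has an eigenfunction $f$ with $|f|=1$ and eigenvalue different from $1$. Its eigenspace is one-dimensional, so $f\circ T_i=\zeta_if$ for constants $\zeta_i$, and some $\zeta=\zeta_i$ is not $1$. Fixing the other coordinates gives a function $g$ on $X$ with $|g|=1$ and $g\circ T=\zeta g$. The function $g(\xi_1)^{\alpha_2}g(\xi_2)^{-\alpha_1}$ is $T^\alpha$-invariant, hence constant. So $g^{\alpha_2}$ is constant and $\zeta^{\alpha_2}=1$. Then $g$ is a nonconstant $T^{\alpha_2}$-invariant function, a contradiction.
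\end{proof}

The next criterion is a variant of the usual full groupoid argument; compare \cite[Lemma 2.1]{C} and \cite[Lemma 1.1]{Da}. An \textbf{$n$-rectangle} is a product of levels of stage $n$. We write $R=T\times\id\times\cdots\times\id$.

\begin{lemma}\label{L:criterion}
Let $T$ be built by cutting and stacking, let $\alpha$ have length $k$, and let $\delta\in\{0,1\}$. Suppose that for infinitely many $n$, each $n$-rectangle $B\subset X^k$ has a subset of measure at least $\mu(B)/32$ that is mapped injectively into $B$ by a map which is piecewise of the form $R^\delta(T^\alpha)^r$ with $r\ne0$.
\begin{enumerate}[\rm(i)]
\item If $\delta=0$, then $T^\alpha$ is conservative.
\item If $\delta=1$, then every $T^\alpha$-invariant set is $R$-invariant mod $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z\subset X^k$ have positive measure. By martingale convergence, for all large $n$ some $n$-rectangle $B$ satisfies $\mu(B\setminus Z)<\mu(B)/100$. The given map preserves measure and $1/32>2/100$, so
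\begin{equation}\label{E:return}
\mu\big(R^\delta(T^\alpha)^rZ\cap Z\big)>0\quad\text{for some }r\ne0.
\end{equation}
This proves (i). For (ii), let $Y$ be $T^\alpha$-invariant. Then $Z=Y\setminus R^{-1}Y$ is $T^\alpha$-invariant and disjoint from $RZ$, so it is null by \eqref{E:return}. The same holds with the complement of $Y$ in place of $Y$.
\end{proof}

\section{Combinatorics}

We begin with a finite model of the returns of $T^\beta$, in which each factor has a set of its own.

\begin{definition}
A \textbf{system} is a list $S=(S_1,\dots,S_k)$ of finite nonempty subsets of some $\Z^d$. Let $\beta$ be a tuple of length $\ell$ and let $\pi\colon[\ell]\to[k]$ be an injection. A \textbf{$\beta$-move} of a point $y\in S_{\pi(1)}\times\cdots\times S_{\pi(\ell)}$ is a nonzero vector $w\in\Q^d$ such that
\[
y_i+\beta_iw\in S_{\pi(i)}\quad\text{for all }i\in[\ell].
\]
We write $p_S(\beta,\pi)$ for the proportion of points of this product that have a $\beta$-move.
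\end{definition}

\begin{lemma}\label{L:simplex}
For every tuple $\alpha$ of length $k$ and every $\eta>0$ there is a system $S=(S_1,\dots,S_k)$ with $p_S(\alpha,\id)\ge1/2$ such that the following hold for all $\beta$ and $\pi$.
\begin{enumerate}[\rm(i)]
\item If $p_S(\beta,\pi)>0$, then $\beta$ is a rational multiple of $(\pm\alpha_{\pi(i)})_i$ for some choice of signs.
\item If $1$ is in the image of $\pi$ and $\beta\not\preceq\alpha$, then $p_S(\beta,\pi)\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an integer $q$ with $k/q\le\min\{\eta,1/4\}$, and let $d=4q^k$. Let $\be_1,\dots,\be_d$ be the standard basis of $\Z^d$, and let $Y$ be the set of vectors in $\{0,1\}^d$ with exactly $d/q$ zeros. Put
\[
S_1=\{\alpha_1\be_1,\dots,\alpha_1\be_d\},\qquad S_i=\{\alpha_iy: y\in Y\}\quad(2\le i\le k).
\]

If $k=1$, every point has an $\alpha$-move. Let $k\ge2$, choose $y\in\prod_iS_i$ uniformly, and write $y_1=\alpha_1\be_a$. With probability at least $1-k/q\ge3/4$, every $y_i$ has nonzero $a$th coordinate. The number of coordinates at which $y_2,\dots,y_k$ all vanish has mean $dq^{1-k}\ge4$. Its variance is at most its mean, since a random element of $Y$ vanishes at two given coordinates with probability at most $q^{-2}$. By Chebyshev's inequality such a coordinate $b$ exists with probability at least $3/4$. When both events occur, $\be_b-\be_a$ is an $\alpha$-move. Thus $p_S(\alpha,\id)\ge1/2$.

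For (i), let $w$ be a $\beta$-move and choose $a$ with $w_a\ne0$. The coordinates of elements of $S_{\pi(i)}$ lie in $\{0,\alpha_{\pi(i)}\}$, so $\beta_iw_a=\pm\alpha_{\pi(i)}$ for every $i$.

For (ii), let $\pi(j)=1$, choose $y\in\prod_iS_{\pi(i)}$ uniformly, and write $y_j=\alpha_1\be_a$. With probability at least $1-\eta$, the $a$th coordinate of $y_i$ equals $\alpha_{\pi(i)}$ for every $i$. Suppose that such a point has a $\beta$-move $w$. The move changes $y_j$ to another element of $S_1$, so $w_a\ne0$. It therefore changes the $a$th coordinate of every $y_i$, necessarily to $0$. Then $\beta_iw_a=-\alpha_{\pi(i)}$ for all $i$, contrary to $\beta\not\preceq\alpha$.
\end{proof}

In a product of powers of one transformation, all factors draw their digits from the same set. We now merge a system $S$ into a single set of digits, in such a way that $k$ typical digits can play the roles of $S_1,\dots,S_k$, while two typical digits never play the same role in the same coordinates.

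Fix $N\ge k^2$ and let $\Gamma$ be the set of injections $\gamma\colon[k]\to[N]$. A digit is a pair $z=(s,x)$ consisting of a \textbf{label} $s\in[N]$ and a vector $x\in(\Z^d)^\Gamma$ such that
\[
x(\gamma)\in S_i\ \text{ if }\gamma(i)=s,\qquad x(\gamma)=0\ \text{ if $s$ is not in the image of }\gamma.
\]
Let $\Omega=\Omega(S,N)$ be the set of digits. By symmetry all labels carry the same number of digits. So a uniformly chosen digit has a uniform label, and given the label, the entries $x(\gamma)$ are independent and uniform on their allowed sets. A function $f\colon S_1\to\{0,1\}$ determines a function
\[
\phi(z)=\sum_{\gamma:\,\gamma(1)=s}f\big(x(\gamma)\big)
\]
on $\Omega$, with $0\le\phi\le|\Gamma|$. From now on we write $z_i=(s_i,x_i)$ and $z_i'=(s_i',x_i')$.

\begin{lemma}\label{L:matching}
Suppose that $p_S(\alpha,\id)\ge1/2$. There are a function $f$ and an injection $\tau$ from a subset of $\Omega^k$ of size at least $|\Omega|^k/32$ into $\Omega^k$ with the following property. If $\tau(z_1,\dots,z_k)=(z_1',\dots,z_k')$, then there is a nonzero $w\in(\Q^d)^\Gamma$ such that for all $i$,
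\[
s_i'=s_i,\qquad x_i'-x_i=\alpha_iw,\qquad
\phi(z_i')-\phi(z_i)=\begin{cases}1&\text{if }i=1,\\0&\text{if }i>1.\end{cases}
\]
\end{lemma}

\begin{proof}
Call two points of $\prod_iS_i$ equivalent if they are equal or one is obtained from the other by an $\alpha$-move. At least half of the points lie in classes of size at least $2$, and the points of one class have distinct first entries. Choose $f$ uniformly at random. The value of $f$ on the first entry splits a class of size $Q\ge2$ into parts of sizes $Q_0$ and $Q_1$, and
\[
\E\min\{Q_0,Q_1\}\ge\frac{\E\,Q_0Q_1}{Q}=\frac{Q-1}4\ge\frac Q8 .
\]
So for some $f$ there is an injection $\tau_0$, defined on at least $1/16$ of $\prod_iS_i$, which preserves classes and changes the value of $f$ on the first entry from $0$ to $1$.

Since $N\ge k^2$, at least half of the elements of $\Omega^k$ have distinct labels. Given distinct labels, define $\gamma\in\Gamma$ by $\gamma(i)=s_i$. Then $(x_1(\gamma),\dots,x_k(\gamma))$ is uniform on $\prod_iS_i$. Define $\tau$ by applying $\tau_0$ to this point whenever possible, leaving the labels and all other entries unchanged. As $\gamma(1)=s_1$, only $\phi(z_1)$ is affected.
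\end{proof}

Now let $\beta$ have length $\ell$, and let $z_1,\dots,z_\ell$ be digits with distinct labels. If the image of $\gamma\in\Gamma$ contains all of these labels, put $\pi_\gamma(i)=\gamma^{-1}(s_i)$. We call such a $\gamma$ \textbf{active} if the point $(x_1(\gamma),\dots,x_\ell(\gamma))$ of $\prod_iS_{\pi_\gamma(i)}$ has a $\beta$-move. Given the labels, this has probability $p_S(\beta,\pi_\gamma)$. All other elements of $\Gamma$ are inactive.

\begin{lemma}\label{L:rigid}
Let $z_1,\dots,z_\ell$ have distinct labels. Suppose that $z_1',\dots,z_\ell'$ are digits and $w\in(\Q^d)^\Gamma$ is a vector with $s_i'=s_i$ and $x_i'-x_i=\beta_iw$ for all $i$.
\begin{enumerate}[\rm(i)]
\item If no $\gamma$ is active, then $w=0$.
\item If no active $\gamma$ has $\gamma(1)\in\{s_1,\dots,s_\ell\}$, then $\phi(z_i')=\phi(z_i)$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $w(\gamma)\ne0$. Then $x_i'(\gamma)\ne x_i(\gamma)$ for every $i$, so every $s_i$ is in the image of $\gamma$, and $w(\gamma)$ is a $\beta$-move of $(x_1(\gamma),\dots,x_\ell(\gamma))$. Thus $w$ vanishes at each inactive $\gamma$, and both claims follow.
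\end{proof}

\section{Any two sensitive sets intersect}

Before the construction, we show that heredity is not the only restriction on $\cC(T)$. This section is used only to measure how far our examples are from optimal.

\begin{lemma}\label{L:square}
Let $T_1$ and $T_2$ be transformations such that $U=T_1\times T_2^{-1}$ is not conservative. Then there is a set $W$ of finite positive measure with
\[
\sum_{n\in\Z}\mu\big(W\cap(T_1\times T_2)^{-n}W\big)^2<\infty .
\]
\end{lemma}

\begin{proof}
Choose a $U$-wandering set $W$ of positive measure inside a product set $A=A_1\times A_2$ of finite measure. Let
\[
F=\sum_{j\in\Z}1_A\circ U^j,\qquad W_n=(\id\times T_2^n)\big(W\cap(T_1\times T_2)^{-n}W\big).
\]
A point of $W_n$ has the form $(\xi_1,T_2^n\xi_2)$ with $\xi_i,T_i^n\xi_i\in A_i$. Both this point and its image $(T_1^n\xi_1,\xi_2)$ under $U^n$ lie in $A$. Hence $\sum_n1_{W_n}\le F\,1_A$. Since $\id\times T_2$ commutes with $U$, each $W_n$ is $U$-wandering, and so
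\[
\int_{W_n}F\,d\mu=\sum_j\mu(U^jW_n\cap A)\le\mu(A).
\]
In particular $1\le F<\infty$ almost everywhere on $W_n$. By the Cauchy--Schwarz inequality,
\[
\sum_n\mu(W_n)^2\le\mu(A)\sum_n\int_{W_n}\frac{d\mu}F\le\mu(A)^2 .\qedhere
\]
\end{proof}

\begin{prop}\label{P:intersect}
Let $T$ be ergodic and $\alpha\in\cC(T)$. Then any two sensitive sets of $\alpha$ intersect. In particular, if $(T\times T^{-1})^{(m)}$ is dissipative, then so is $T^{(4m)}$.
\end{prop}

\begin{proof}
Let $J$ be sensitive. Both signs occur in a choice of signs that witnesses this, because $\cC(T)$ is hereditary. Let $T_1$ and $T_2$ be the products of the $T^{\alpha_i}$, $i\in J$, that receive the signs $+$ and $-$, respectively. Lemma~\ref{L:square} gives a set $W$ for $T_1\times T_2=\prod_{i\in J}T^{\alpha_i}$. Suppose that $J'$ is a sensitive set disjoint from $J$, and let $W'$ be the corresponding set. With $V=\prod_{i\in J\cup J'}T^{\alpha_i}$ and $Z=W\times W'$, the Cauchy--Schwarz inequality gives $\sum_n\mu(Z\cap V^{-n}Z)<\infty$. So almost every point of $Z$ returns to $Z$ only finitely often. This is impossible, since $V$ is conservative by heredity.
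\end{proof}

\section{$T\times T$ ergodic but $T\times T^{-1}$ dissipative}

The following proposition turns finite systems into a transformation.

\begin{prop}\label{P:build}
Let $\cA_0\subset\cA$ be families of tuples. Assume that $\cA_0$ contains all tuples of length $1$, and that whenever $\alpha\in\cA_0$ has length $k\ge2$, some permutation of $(\alpha_2,\dots,\alpha_k)$ is in $\cA_0$. Let $\cD$ and $\cN$ be families of tuples of length at least $2$. Suppose that for each $\alpha\in\cA$ and $\eta>0$ there is a system $S$, of the same length as $\alpha$, such that
\begin{enumerate}[\rm(a)]
\item $p_S(\alpha,\id)\ge1/2$;
\item $p_S(\beta,\pi)\le\eta$ for all $\beta\in\cD$ and all $\pi$;
\item if $\alpha\in\cA_0$, then $p_S(\beta,\pi)\le\eta$ for all $\beta\in\cN$ and all $\pi$ whose image contains $1$.
\end{enumerate}
Then there is an infinite measure-preserving $T$ such that $T^\alpha$ is conservative for $\alpha\in\cA$ and ergodic for $\alpha\in\cA_0$, while $T^\beta$ is dissipative for $\beta\in\cD$ and not ergodic for $\beta\in\cN$. If $\cD$ contains no multiple of $(1,-1)$, then $T$ can be chosen rank-one.
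\end{prop}

\begin{proof}
\emph{Step 1: the construction.} List the elements of $\cA$ in a sequence in which each appears infinitely often. Suppose that stage $n$ has been built, and let $\alpha$, of length $k$, be the $n$th term of the sequence. Put $N=2^nk^2$, which determines $\Gamma$. Then choose a system $S$ satisfying (a)--(c) with $\eta=2^{-n}/|\Gamma|$. Let $\Omega_n=\Omega(S,N)$, and take $\phi$ and $\tau$ from Lemma~\ref{L:matching}. Let $\delta=1$ if $\alpha\in\cA_0$, and $\delta=0$ otherwise. These objects and the ones below depend on $n$, which we mostly leave out of the notation.

For $t\in\cT_n$ and $z=(s,x)\in\Omega_n$ put
\[
v(t,z)=(\be_{t,s},\,x)\in\Z^{\cT_n\times[N]}\times(\Z^d)^\Gamma=\Z^D,
\]
where $\be_{t,s}$ is a standard basis vector. These vectors are distinct. Define a linear form on $\Q^D$ by $\Lambda(y)=\sum_{j=1}^DK^jy_j$. Here $K$ is a positive multiple of $\alpha_1$, so large that
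\begin{equation}\label{E:separate}
|\Lambda(y)|>2n(h_n+|\Gamma|)
\end{equation}
for each of the finitely many nonzero vectors $y=a(v_1-v_2)-b(v_3-v_4)$, where $a,b$ are integers in $[-n,n]$ and $v_1,\dots,v_4$ are among the $v(t,z)$. Set
\begin{equation}\label{E:c}
c_n(t,z)=\Lambda\big(v(t,z)\big)+\delta\phi(z)+c,
\end{equation}
with the constant $c$ chosen to make the minimum $0$. By \eqref{E:separate} these numbers are more than $h_n$ apart, so subcolumns placed at these heights do not overlap. Let $h_{n+1}=2(h_n+\max c_n)$.

If $\cD$ contains no multiple of $(1,-1)$, we place all the subcolumns in a single column; this is the \textbf{rank-one case}. Otherwise we let $\cT_{n+1}=[N]$ and place $(t,z)$ in the column indexed by the label of $z$; this is the \textbf{split case}. In both cases, subcolumns whose digits have the same label go to the same column.

\smallskip
\emph{Step 2: $T$ is ergodic.} Let $Y$ be $T$-invariant, and let $I$ and $I'$ be levels of stage $n$. For each digit $z$, the parts of $I$ and $I'$ with digit $z$ are levels of the same column of stage $n+1$. Hence $\mu(Y\cap I)=\mu(Y\cap I')$. If $Y$ and its complement both had positive measure, then for large $n$ we could choose $I$ more than half full of $Y$ and $I'$ more than half full of its complement, a contradiction.

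\smallskip
\emph{Step 3: the tuples in $\cA$.} Let $\alpha$ be the $n$th term of our sequence, and let $B$ be an $n$-rectangle whose sides lie in the columns $t_1,\dots,t_k$. Suppose that $\tau(z_1,\dots,z_k)=(z_1',\dots,z_k')$, and let $w$ be as in Lemma~\ref{L:matching}. The number $r=\Lambda(0,w)$ is an integer, because $\alpha_1w$ is an integer vector and $\alpha_1$ divides $K$. It is nonzero by \eqref{E:separate}. By \eqref{E:c},
\[
c_n(t_i,z_i')-c_n(t_i,z_i)=\begin{cases}\alpha_1r+\delta&\text{if }i=1,\\ \alpha_ir&\text{if }i>1.\end{cases}
\]
Since $z_i$ and $z_i'$ have the same label, $R^\delta(T^\alpha)^r$ carries the part of $B$ with digits $(z_1,\dots,z_k)$ onto the part with digits $(z_1',\dots,z_k')$. Thus Lemma~\ref{L:criterion} applies.

If $\alpha\notin\cA_0$, it shows that $T^\alpha$ is conservative. If $\alpha\in\cA_0$, it shows that each $T^\alpha$-invariant set $Y$ is $R$-invariant. For $k=1$, Step 2 then implies that $Y$ is trivial. For $k\ge2$, Step 2 and Fubini's theorem give $Y=X\times Y'$ mod $\mu$, where $Y'$ is invariant under $T^{\alpha_2}\times\cdots\times T^{\alpha_k}$. By induction on $k$, it follows that $T^\alpha$ is ergodic, and hence conservative, for all $\alpha\in\cA_0$.

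\smallskip
\emph{Step 4: the tuples in $\cD\cup\cN$.} Fix such a tuple $\beta$, of length $\ell\ge2$. Call $(z_1,\dots,z_\ell)\in\Omega_n^\ell$ \textbf{good} if its labels are distinct and the following hold:
\begin{itemize}
\item if $\beta\in\cD$, then no $\gamma$ is active;
\item if $\beta\notin\cD$ and $\delta=1$ at stage $n$, then no active $\gamma$ has $\gamma(1)$ among the labels.
\end{itemize}
Note that $\gamma(1)$ is among the labels exactly when $1$ is in the image of $\pi_\gamma$. So by (b) and (c), the proportion of elements of $\Omega_n^\ell$ that are not good is at most
\[
\ell^2/N+|\Gamma|\eta\le(\ell^2+1)2^{-n}.
\]
Choose $n_0\ge2$ with $n_0\ge\max_i|\beta_i|$ and $\sum_{n\ge n_0}(\ell^2+1)2^{-n}<1$. Let $I$ be the bottom level of a column of stage $n_0$, and let $G$ be the set of points of $I^\ell$ whose digits are good at every stage $n\ge n_0$. Then $\mu(G)>0$.

Suppose that $\xi\in G$ and that $\xi'=(T^\beta)^r\xi$ lies in $X_{n_0}^\ell$. We claim that for every $n\ge n_0$ there is $r_n\in\Q$, with $r_n=r$ if $\beta\in\cD$, such that
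\begin{equation}\label{E:claim}
t_n(\xi_i')=t_n(\xi_i)\quad\text{and}\quad j_n(\xi_i')-j_n(\xi_i)=r_n\beta_i\quad\text{for all }i.
\end{equation}
This holds with $r_n=r$ for all large $n$, since each $\xi_i$ is then far from both ends of its column. We assume it for $n+1$ and prove it for $n\ge n_0$.

Let $t_i$ and $z_i$ be the column and digit of $\xi_i$ at stage $n$, let $v_i=v(t_i,z_i)$, and use primes for $\xi_i'$. By \eqref{E:height} and \eqref{E:c},
\begin{equation}\label{E:step}
r_{n+1}\beta_i=\Lambda(v_i'-v_i)+\delta\big(\phi(z_i')-\phi(z_i)\big)+j_n(\xi_i')-j_n(\xi_i).
\end{equation}
Eliminating $r_{n+1}$ between the first and the $i$th of these equations gives
\[
\big|\Lambda\big(\beta_1(v_i'-v_i)-\beta_i(v_1'-v_1)\big)\big|\le2n(h_n+|\Gamma|).
\]
By \eqref{E:separate} the argument of $\Lambda$ is zero. So there are rational vectors $u$ and $w$ with
\[
\be_{t_i',s_i'}-\be_{t_i,s_i}=\beta_iu,\qquad x_i'-x_i=\beta_iw\qquad\text{for all }i.
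\]

Suppose first that $u=0$. Then $t_i'=t_i$ and $s_i'=s_i$. Since the digits of $\xi$ are good, Lemma~\ref{L:rigid} shows that $\delta\phi(z_i')=\delta\phi(z_i)$ for all $i$, and that $w=0$ if $\beta\in\cD$. By \eqref{E:step}, the claim holds with $r_n=r_{n+1}-\Lambda(0,w)$.

Suppose next that $u\ne0$. Then for every $i$ the support of $u$ consists of the two points $(t_i,s_i)$ and $(t_i',s_i')$. The labels $s_i$ are distinct, so this forces
\[
\ell=2,\qquad s_1'=s_2,\qquad s_2'=s_1,\qquad\beta_2=-\beta_1 .
\]
In the split case this cannot happen, because the claim for $n+1$ gives $s_1'=t_{n+1}(\xi_1')=t_{n+1}(\xi_1)=s_1$. So we are in the rank-one case, where $t_i'=t_i$ trivially and $\beta\notin\cD$. We have $x_2'-x_1=-(x_1'-x_2)$, so Lemma~\ref{L:rigid} applies with $(z_2',z_1')$ in place of $(z_1',z_2')$. It gives $\delta\phi(z_2')=\delta\phi(z_1)$ and $\delta\phi(z_1')=\delta\phi(z_2)$. Hence the vector with entries $\delta(\phi(z_i')-\phi(z_i))$ is a multiple of $(1,-1)$, and so a rational multiple of $\beta$. The same is true of the vector with entries $\Lambda(v_i'-v_i)=\beta_i\Lambda(u,w)$. Now \eqref{E:step} gives \eqref{E:claim}, and the claim is proved.

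Take $n=n_0$ in \eqref{E:claim}. Since $(1,0,\dots,0)$ is not a multiple of $\beta$, the orbit of $G$ misses $TI\times I^{\ell-1}$. So $T^\beta$ is not ergodic. If $\beta\in\cD$ and $\xi'\in G$, then \eqref{E:claim} gives $r=0$. Thus $G$ is wandering, and $T^\beta$ is dissipative by Lemma~\ref{L:hereditary}.
\end{proof}

\begin{theorem}\label{T:main}
Let $\cE\subset\cC$ be hereditary families of tuples, and suppose that $\cC$ satisfies \eqref{E:S}. Then there is a totally ergodic infinite measure-preserving transformation $T$ such that $T^\alpha$ is
\begin{itemize}
\item ergodic if $\alpha\in\cE$,
\item conservative but not ergodic if $\alpha\in\cC\setminus\cE$,
\item dissipative if $\alpha\notin\cC$.
\end{itemize}
It can be chosen rank-one if and only if $(1,-1)\in\cC$.
\end{theorem}

\begin{proof}
Let $\cA$ be the set of $\alpha\in\cC$ all of whose sensitive sets contain the index $1$, and let $\cA_0=\cA\cap\cE$. By \eqref{E:S}, each tuple in $\cC$ has a permutation in $\cA$, and each tuple in $\cE$ has a permutation in $\cA_0$. Let $\cD$ and $\cN$ be the complements of $\cC$ and $\cE$. Since hereditary families contain all tuples of length $1$, these four families are as in Proposition~\ref{P:build}.

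Given $\alpha\in\cA$ and $\eta>0$, take $S$ from Lemma~\ref{L:simplex}. Then (a) holds. To check (b), let $\beta\notin\cC$, so that $\beta\not\preceq\alpha$. If the image of $\pi$ contains $1$, then $p_S(\beta,\pi)\le\eta$ by part (ii) of the lemma. If it does not, then it is not sensitive, so $\cC$ contains every tuple proportional to some $(\pm\alpha_{\pi(i)})_i$. Part (i) then gives $p_S(\beta,\pi)=0$. Finally, if $\alpha\in\cE$ and $\beta\notin\cE$, then $\beta\not\preceq\alpha$, and (c) follows from part (ii).

The proposition now gives $T$, which is rank-one if $(1,-1)\in\cC$. Conversely, $T\times T^{-1}$ is conservative for every rank-one $T$ \cite[Theorem 4.3]{C}.
\end{proof}

By Lemma~\ref{L:hereditary}, the assumptions in the next two corollaries are also necessary for a totally ergodic $T$, so both are complete classifications.

\begin{cor}\label{C:length}
Let $k\ge2$. Assign to each tuple of length $k$ one of the three types ergodic, conservative but not ergodic, and dissipative, so that permutations and rational multiples of a tuple receive the same type. Then there is a totally ergodic infinite measure-preserving $T$ such that $T^\alpha$ has the assigned type for every $\alpha$ of length $k$. It can be chosen rank-one unless $k=2$ and $(1,-1)$ is assigned the dissipative type.
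\end{cor}

\begin{proof}
Let $\cE$ and $\cC$ contain all shorter tuples and no longer ones, and let them follow the assignment in length $k$. These families are hereditary. A sensitive set must have $k$ elements, so \eqref{E:S} holds.
\end{proof}

\begin{cor}\label{C:positive}
Let $\cE_+\subset\cC_+$ be nonempty families of tuples of positive integers, each closed downward under $\preceq$ among such tuples. Then there is an infinite measure-preserving rank-one $T$ such that, for every tuple $\alpha$ of positive integers, $T^\alpha$ is ergodic exactly when $\alpha\in\cE_+$ and conservative exactly when $\alpha\in\cC_+$.
\end{cor}

\begin{proof}
Let $\cE$ consist of all sign changes of the tuples in $\cE_+$. Let $\cC$ consist of all sign changes of the tuples in $\cC_+$, together with the multiples of $(1,-1)$. Both families are hereditary. Only a multiple of $(1,-1)$ can have a sensitive set, and that set must be $\{1,2\}$. So Theorem~\ref{T:main} applies.
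\end{proof}

\begin{cor}\label{C:inverse}
There is an infinite measure-preserving $T$ such that $T\times T$ is ergodic and $T\times T^{-1}$ is dissipative. For each $k\ge3$ there is a rank-one $T$ such that $T^{(k)}$ is ergodic and $T^{(j)}\times(T^{-1})^{(k-j)}$ is dissipative for all $0<j<k$.
\end{cor}

\begin{proof}
In Corollary~\ref{C:length}, make the constant tuples ergodic and all others dissipative.
\end{proof}

\begin{remark}\label{R:bergelson}
The family of all tuples satisfies \eqref{E:S}. Taking it for $\cC$, and taking the constant tuples for $\cE$, gives a rank-one $T$ of infinite ergodic index with $T\times T^{-1}$ not ergodic, as in Bergelson's question.
\end{remark}

\section{An ergodic Cartesian power with a shorter dissipative product}\label{S:gap}

In Corollary~\ref{C:inverse} the ergodic product and the dissipative products have the same number of factors. We now make the dissipative product shorter. The starting point is the observation behind the examples of \cite{C} and \cite{Da}: if the nonzero differences of a set $V$ are distinct, then most points of $V\times(-V)$ have a $(1,1)$-move but no $(1,-1)$-move.

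\begin{lemma}\label{L:thin}
Let $m\ge1$ and $k=2m+\lfloor m/400\rfloor$. Let $\alpha=(1,\dots,1)$ have length $k$, and let $\beta$ consist of $m$ entries $1$ and $m$ entries $-1$. For every $\eta>0$ there is a system $S=(S_1,\dots,S_k)$ with $p_S(\alpha,\id)\ge1/2$ and $p_S(\beta,\pi)\le\eta$ for all $\pi$.
\end{lemma}

\begin{proof}
For a point $y$, let $\nu_\alpha(y)$ and $\nu_\beta(y)$ denote one more than the number of its $\alpha$-moves and $\beta$-moves. All these moves are integer vectors. We first find a system in which $\nu_\alpha$ is typically much larger than $\nu_\beta$, and then remove most of the moves.

Let $V=\{1,2,4,\dots,2^{31}\}$. It has $32$ elements and its nonzero differences are distinct. Let $Q=2^{36}k$. For distinct $g,g'\in[k]$, let $A^{g,g'}$ be the system in $\Z$ whose $g$th set is $V$, whose $g'$th set is $-V$, and whose other sets are $[Q]$. Choose $(g,g')$ uniformly, and then choose a point uniformly in the relevant product. We claim that
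\begin{equation}\label{E:logs}
\E\log_2\nu_\alpha\ge\frac{30}{32},\qquad\text{and}\qquad\E\log_2\nu_\beta\le\frac{25}{32}\quad\text{for each }\pi.
\end{equation}

Write $a$ and $-b$ for the entries of the point in the $g$th and $g'$th sets, when these are present. The number $b-a$ is an $\alpha$-move unless it is zero or it takes one of the other entries out of $[Q]$. The first event has probability $1/32$, and the second has probability at most $2^{31}k/Q=1/32$. This gives the first inequality. For the second there are three cases.
\begin{itemize}
\item Both $g$ and $g'$ are in the image of $\pi$, and the corresponding entries of $\beta$ are equal. This has probability $\frac{2m(m-1)}{k(k-1)}\le\frac12$. A move from $(a,-b)$ to $(a',-b')$ satisfies $a'-a=b-b'\ne0$, so $a'=b$. Hence $\nu_\beta\le2$, and this case contributes at most $16/32$.
\item Both are in the image, and the corresponding entries of $\beta$ are opposite. A move satisfies $a'-a=b'-b\ne0$, so $a=b$. This has conditional probability $1/32$, and always $\nu_\beta\le32$. This case contributes at most $5/32$.
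\item At least one of $g,g'$ is not in the image. This has probability at most $2(k-2m)/k\le1/400$. At least $2m-1$ of the sets involved equal $[Q]$, so the conditional expectation of $\nu_\beta$ is at most
\[
\sum_{|w|<Q}\Big(1-\frac{|w|}Q\Big)^{2m-1}\le1+\frac Qm\le2^{38}.
\]
By Jensen's inequality this case contributes at most $38/400<4/32$.
\end{itemize}
This proves \eqref{E:logs}.

Let $L$ be a large multiple of $k(k-1)$. Let $B=(B_1,\dots,B_k)$ be the system in $\Z^L$ obtained as the Cartesian product, set by set, of $L$ systems $A^{g,g'}$, with each pair $(g,g')$ used equally often. The functions $\nu_\alpha$ and $\nu_\beta$ multiply over the $L$ coordinates, so their logarithms are sums of independent bounded random variables. By \eqref{E:logs} and the weak law of large numbers, for large $L$ we have $\nu_\alpha\ge2^{29L/32}$ on at least $3/4$ of $\prod_iB_i$. Likewise, for each $\pi$, we have $\nu_\beta\le2^{26L/32}$ on all but a proportion at most $\eta/2$ of $\prod_iB_{\pi(i)}$.

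Choose a prime $P>Q$ with $2^{27L/32}\le P\le2^{28L/32}$, and a uniformly random homomorphism $\lambda\colon\Z^L\to\Z/P\Z$. A move is a nonzero vector with coordinates smaller than $P$ in absolute value, so it lies in $\ker\lambda$ with probability $1/P$. For each $\pi$, the expected proportion of points that satisfy $\nu_\beta\le2^{26L/32}$ and have a $\beta$-move in $\ker\lambda$ is therefore at most $2^{-L/32}$. There are at most $k!$ injections $\pi$. So, once $k!\,2^{-L/32}\le\eta/2$, we can fix $\lambda$ such that for every $\pi$ the proportion of points with a $\beta$-move in $\ker\lambda$ is at most $\eta$.

On the other hand, the $\alpha$-moves divide $\prod_iB_i$ into classes, and the class of $y$ has size $\nu_\alpha(y)$. Within one class, the points $y$ that have no $\alpha$-move in $\ker\lambda$ have distinct values of $\lambda(y_1)$, so there are at most $P$ of them. Hence the proportion of points with an $\alpha$-move in $\ker\lambda$ is at least $3/4-2^{-L/32}\ge1/2$.

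Finally, put
\[
S_i=\big\{(y,\be_{i,\lambda(y)}):y\in B_i\big\}\subset\Z^L\times\Z^{[k]\times\Z/P\Z}.
\]
If $(w,u)$ is an $\alpha$-move or a $\beta$-move in this system, then $u$ is supported on $\{i\}\times\Z/P\Z$ for two different values of $i$. So $u=0$, and then $\lambda(w)=0$. Conversely, each move $w\in\ker\lambda$ in $B$ gives a move $(w,0)$ in $S$. Thus $S$ has the required properties.
\end{proof}

\begin{theorem}\label{T:gap}
Let $e(m)$ be the largest ergodic index of an ergodic infinite measure-preserving $T$ for which $(T\times T^{-1})^{(m)}$ is dissipative. Then
\[
2m+\lfloor m/400\rfloor\le e(m)\le4m-1 .
\]
For $m\ge2$ the lower bound holds within the class of rank-one transformations.
\end{theorem}

\begin{proof}
The upper bound follows from Proposition~\ref{P:intersect}. For the lower bound, take $k$ and $\beta$ as in Lemma~\ref{L:thin}. We apply Proposition~\ref{P:build} with $\cD=\{\beta\}$ and $\cN=\emptyset$, and with $\cA=\cA_0$ consisting of the tuples of length $1$ and the tuples $(1,\dots,1)$ of length at most $k$. For a tuple of length $1$, any set with two points satisfies (a), and (b) is vacuous. For $(1,\dots,1)$ of length $j\ge2$, use the first $j$ sets of the system given by Lemma~\ref{L:thin}.
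\end{proof}

For $m\ge400$, every set of $2m$ indices of the $k$-tuple $(1,\dots,1)$ is sensitive in this example, and no index belongs to all of these sets. So $\cC(T)$ need not satisfy \eqref{E:S}. For $m=1$ the theorem shows that $e(1)$ is $2$ or $3$, and we do not know which.

\end{document}
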